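\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\V}{\mathcal V}
\newcommand{\Stab}{\operatorname{Stab}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}

\begin{document}
\title{Canonical decompositions need not subdivide\\ above dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A non-compact hyperbolic 4--manifold of finite volume is constructed whose Epstein--Penner decomposition cannot be subdivided into an ideal triangulation for any choice of horoballs. In every dimension $n\ge4$, there is a cusped manifold whose canonical decomposition cannot be subdivided, and a compact manifold with connected totally geodesic boundary whose Kojima decomposition cannot be subdivided. The proofs combine the non-orderability of two Fibonacci groups with subgroup separability.
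\end{abstract}

Once a horoball is chosen at each cusp, the convex hull construction of Epstein and Penner~\cite{EP} cuts a non-compact hyperbolic $n$--manifold of finite volume into convex ideal polyhedra. Such a decomposition will be said to \emph{subdivide} if its polyhedra can be triangulated without new vertices, compatibly with the face pairings. The simplices must be non-degenerate, but they need not be embedded. Luo, Schleimer and Tillmann~\cite{LST} proved that, in every dimension, the decomposition subdivides after it is lifted to a suitable finite cover. Ge~\cite{Ge} recently showed that no cover is needed when $n=3$, and thereby settled the existence of geodesic ideal triangulations in that dimension. The first main result of this paper is that Ge's subdivision theorem fails in dimension four, and that changing the horoballs does not repair it.

\begin{thm}\label{thm:four}
There is an orientable, non-compact hyperbolic 4--manifold of finite volume none of whose Epstein--Penner decompositions subdivides.
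\end{thm}

The Epstein--Penner decomposition in which all cusp neighbourhoods have the same volume is called \emph{canonical}.

\begin{thm}\label{thm:canonical}
For every $n\ge5$, there is an orientable, non-compact, arithmetic hyperbolic $n$--manifold whose canonical decomposition does not subdivide.
\end{thm}

Kojima~\cite{Ko} gave an analogous decomposition of a compact manifold with totally geodesic boundary into truncated polyhedra. It also subdivides in a finite cover~\cite{LST}, and without a cover in dimension three~\cite{Ge}. If the boundary is connected, then there are no weights to adjust in its construction.

\begin{thm}\label{thm:boundary}
For every $n\ge4$, there is a compact hyperbolic $n$--manifold with connected, non-empty, totally geodesic boundary whose Kojima decomposition does not subdivide.
\end{thm}

Together with Ge's theorem, these results determine the dimensions in which the finite covers of~\cite{LST} are needed in order to subdivide.

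\begin{cor}
Let $n\ge2$. The canonical decomposition of every non-compact hyperbolic $n$--manifold of finite volume subdivides if and only if $n\le3$. The same is true for the Kojima decompositions of compact hyperbolic $n$--manifolds with totally geodesic boundary.
\end{cor}

The manifolds above may have geodesic triangulations which do not refine these decompositions. Whether every cusped manifold of dimension at least four has a geodesic ideal triangulation is not decided here. For manifolds with convex boundary, of the kind studied in dimension three by Schlenker~\cite{Sch}, the same obstruction does exclude all triangulations.

\begin{thm}\label{thm:convex}
For every $n\ge5$, there is a hyperbolic $n$--manifold with convex boundary which is the union of finitely many ideal polyhedra, but has no geodesic ideal triangulation.
\end{thm}

The key observation concerns a hyperplane across which the nearby vertices of a decomposition are mirror images of each other. The cells crossing the hyperplane are prisms over a complex contained in it. A subdivision of the prisms directs the edges of that complex, and by Rambau's generalisation~\cite{Ra} of Sch\"onhardt's example no polygon becomes a directed cycle. Certain complexes with an action of a Fibonacci group have no such invariant direction of their edges. This is a finite form of the fact that these groups are not left-orderable; see D\c{a}bkowski, Przytycki and Togha~\cite{DPT}. Separability is then used to place these complexes in manifolds of finite volume.

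\section{Subgroup separability}

Let $k$ be $\Q$ or $\Q(\sqrt5)$, and let $q$ be a quadratic form over $k$ of signature $(n,1)$. In the second case, assume that the Galois conjugate of $q$ is positive definite. The automorphisms of $q$ over the integers of $k$ which preserve $\HH^n$ form an arithmetic lattice $\Lambda$ of simplest type. It is cocompact if $k\ne\Q$.

The following is a consequence of work by Bergeron, Haglund and Wise~\cite{BHW}. The treatment of torsion is that of Kolpakov, Reid and Slavich~\cite{KRS}.

\begin{pro}\label{pro:sep}
Let $\Delta\le\Lambda$ be geometrically finite. Suppose that $\Delta$ is a free product of finitely many groups, each the fundamental group of a closed manifold which is either flat or arithmetic hyperbolic of simplest type.
\begin{enumerate}
\item Given a finite set $E\subset\Lambda\setminus\Delta$, there is a torsion-free subgroup $\Gamma\le\Lambda$ of finite index which contains $\Delta$ and misses $E$.
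\item If $A=\Delta K$ with $K\subset\HH^n$ compact, then $\Gamma$ can be chosen so that $\gamma A\cap A=\emptyset$ for all $\gamma\in\Gamma\setminus\Delta$.
\end{enumerate}
\end{pro}

\begin{proof}
The facts used are collected in \cite[\S6]{KRS}. Geometrically finite subgroups of $\Lambda$ are separable. Hence the closure of $\Delta$ in the profinite completion $\widehat\Lambda$ misses $E$ and is isomorphic to $\widehat\Delta$. Finitely generated virtually abelian groups and arithmetic groups of simplest type are good in the sense of Serre, and so are their free products. Since $\Delta$ is good, residually finite and of finite cohomological dimension, $\widehat\Delta$ is torsion-free.

The non-trivial torsion elements of $\Lambda$ lie in finitely many conjugacy classes. Their conjugates in $\widehat\Lambda$, together with $E$, form a compact set disjoint from the closure of $\Delta$. Some open subgroup containing that closure therefore misses this set, which proves (1). For (2), let $E$ consist of all $\gamma\in\Lambda\setminus\Delta$ with $\gamma K\cap K\ne\emptyset$.
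\end{proof}

The groups $\Delta$ will be obtained by Klein combination. Half-spaces are always closed and include their points at infinity. The half-space opposite to $U$ is denoted by $U'$.

\begin{lem}[Klein]\label{lem:klein}
Let $G,G'\le\Lambda$ be geometrically finite. Suppose that a half-space $U$ is disjoint from its translates by non-trivial elements of $G$, and that $U'$ is disjoint from its translates by non-trivial elements of $G'$. Then $G$ and $G'$ generate a geometrically finite group $G*G'$.

Let $Z$ be a non-empty $G'$--invariant set missing $U'$, and $Z'$ a non-empty $G$--invariant set missing $U$. Each translate $\delta Z$ with $\delta\notin GG'$, and each translate $\delta Z'$ with $\delta\notin G$, lies in a half-space
\[
ghU',\qquad g\in G,\quad 1\ne h\in G'.
\]
These half-spaces miss $Z\cup Z'$. In particular, the distinct translates of $Z$ and $Z'$ are pairwise disjoint, and the stabilisers of $Z$ and $Z'$ in $G*G'$ are $G'$ and $G$ respectively.
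\end{lem}

\begin{proof}
Non-trivial elements of $G$ move $U$ into $U'$, and those of $G'$ move $U'$ into $U$. Applying this to reduced words proves everything except geometric finiteness. The quotient of the union of $\HH^n$ and the domain of discontinuity by $G*G'$ is the boundary connected sum of the corresponding quotients for $G$ and $G'$. It is therefore the union of a compact set and finitely many standard cusp regions, which is geometric finiteness~\cite{Bo}.
\end{proof}

\section{Convex hulls}

View $\HH^n$ as the upper hyperboloid in $\R^{n,1}$, and write $[y,w]=-\langle y,w\rangle$. A future lightlike vector $w$ determines the horoball $[\,\cdot\,,w]\le1$. One has $[y,w]=e^d$, where $d$ is the signed distance from $y\in\HH^n$ to this horoball. A unit spacelike vector $w$ determines a hyperplane, and $[y,w]=\sinh d$ for the signed distance $d$ to it.

If $M$ is cusped, let $\V$ be the set of vectors of the lifts of the chosen horoballs. If $M$ is compact with totally geodesic boundary, let $\V$ be the set of unit normals to the boundary hyperplanes of $\widetilde M\subset\HH^n$, signed so that $[\,\cdot\,,w]\ge0$ on $\widetilde M$. For $y\in\widetilde M$, put
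\[
F(y)=\operatorname{conv}\{w\in\V : [y,w]\le[y,w']\text{ for all }w'\in\V\}.
\]
The polytopes $F(y)$ are faces of the convex hull of $\V$ and form a $\pi_1(M)$--invariant complex. Its radial projection, truncated in the second case, is the lift of the Epstein--Penner or Kojima decomposition~\cite{EP,Ko}. The decomposition subdivides precisely when this complex has a $\pi_1(M)$--invariant triangulation without new vertices. Multiplying all of $\V$ by one positive constant has no effect.

Suppose that a torsion-free discrete group $\Phi$ acts on $\HH^m$ and $x\in\HH^m$. The same formula, with the orbit $\Phi x$ in place of $\V$, defines the faces of the \emph{Delaunay complex} of $x$. The point $x$ is termed \emph{obstructing} if this complex has finitely many two-dimensional faces $\pi_i=F(y_i)$ with the following property: whenever the edges of the $\pi_i$ and their translates are directed $\Phi$--invariantly, the boundary of some $\pi_i$ is a directed cycle.

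\section{The prism obstruction}

A short proof of the following known result~\cite{Ra} is included for completeness.

\begin{lem}[Rambau]\label{lem:prism}
Let $\pi$ be a convex polygon with vertices $1,\dots,k$ in cyclic order. Denote the top and bottom vertices of $\pi\times[-1,1]$ by $j^+$ and $j^-$. No triangulation of this prism without new vertices contains the diagonals $j^+(j+1)^-$ for all $j$ modulo $k$.
\end{lem}

\begin{proof}
Suppose that one does. It contains a triangle $p^+q^+r^-$ with $1\le p\le r<q\le k$, namely $1^+k^+1^-$. Choose such a triangle with $q-p$ minimal. If $q=p+1$, then its edge $(p+1)^+p^-$ crosses one of the given diagonals. So $q>p+1$, and the top face contains a triangle $p^+l^+q^+$ with $p<l<q$. This lies in a tetrahedron with fourth vertex $s^-$.

Project along the edge $p^+q^+$. The tetrahedron fills the sector between the directions of $l^+$ and $s^-$, and the triangle $p^+q^+r^-$ cannot point into this closed sector unless $r=s$. Measure signed distance in $\pi$ from the line $pq$, positively towards $l$. It follows that either $s=r$, or the distance of $s$ exceeds that of $r$, which is non-negative. In both cases $p\le s<q$. Then $p^+l^+s^-$ or $l^+q^+s^-$ contradicts minimality.
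\end{proof}

Let $x$ be obstructing. A $\Phi$--invariant triangulation, without new vertices, of the prisms $\gamma\pi_i\times[-1,1]$, $\gamma\in\Phi$, would direct each edge $pq$ from $p$ to $q$ when the diagonal above it is $p^+q^-$. Some $\pi_i$ would be a directed cycle, contrary to Lemma~\ref{lem:prism}. Thus \emph{these prisms have no invariant triangulation without new vertices}.

Write $\R^{n,1}=\R^{m,1}\oplus\R^{n-m}$, let $\Phi$ act trivially on the second summand, and fix a unit vector $e$ in that summand.

\begin{lem}[Prism obstruction]\label{lem:obstruction}
Let $x\in\HH^m$ be obstructing, and let $s>0$. Suppose that $\Phi\le\pi_1(M)$, that $\HH^m\subset\widetilde M$, and that $\V$, after rescaling, contains $v^\pm=x\pm se$. If
\[
[y_i,w]>\min_{\gamma\in\Phi}[y_i,\gamma x]
\]
for every $i$ and every $w\in\V\setminus\Phi\{v^+,v^-\}$, then the decomposition of $M$ does not subdivide.
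\end{lem}

\begin{proof}
Since $[y_i,\gamma v^\pm]=[y_i,\gamma x]$, the face of the decomposition determined by $y_i$ is the prism $\pi_i\times[-se,se]$. A subdivision would triangulate these prisms and their translates invariantly.
\end{proof}

Obstructing points are found in the Fibonacci manifolds of Helling, Kim and Mennicke~\cite{HKM}. Let $l\in\{3,5\}$. Take an antiprism with vertices $p_j$, $j\in\Z/2l$, and lateral triangles $p_jp_{j+1}p_{j+2}$. Form a polyhedron $D$ by adding a pyramid with apex $a_0$ on the even base and one with apex $a_1$ on the odd base. Indices of apexes are read modulo two. Pair the faces by
\[
s_j\colon\ a_j\,p_j\,p_{j+2}\ \longmapsto\ p_{j+1}\,p_{j+2}\,p_{j+3}.
\]
These pairings are compatible with an orientation. All vertices are identified, and the classes of directed edges are
\begin{equation}\label{eq:edges}
\{\,p_jp_{j+1},\ \ p_{j-2}p_j,\ \ a_{j-1}p_{j-1}\,\}.
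\end{equation}

For $l=3$, realise $D$ as the union of an octahedron and two tetrahedra of the Euclidean tiling by regular tetrahedra and octahedra whose vertices are the points of $\Z^3$ with even coordinate sum. For $l=5$, realise $D$ as a cell of the tiling $\{3,5,3\}$ of $\HH^3$ by regular icosahedra with dihedral angle $2\pi/3$. In both cases the angles in each class \eqref{eq:edges} add up to $2\pi$. By Poincar\'e's theorem, the pairings generate a group $\Phi_l$ of symmetries of the tiling with fundamental domain $D$. The solid angles of $D$ add up to a full sphere, so $\Phi_l$ acts freely, and simply transitively on the vertices.

The group $\Phi_5$ is cocompact in $\HH^3$ and lies in the Coxeter group $[3,5,3]$. The group $\Phi_3$ is the Hantzsche--Wendt group. It consists of integral isometries of $\R^3$, and is made to act on the upper half-space $\HH^4$.

\begin{pro}\label{pro:fib}
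Every point of $\HH^4$ above the origin of $\R^3$ is obstructing for $\Phi_3$. There is a non-empty open set $O\subset\HH^3$ of obstructing points for $\Phi_5$.
\end{pro}

\begin{proof}
Direct the edges of the tiling invariantly. Let $\epsilon_j=1$ if the edges in \eqref{eq:edges} are directed as written, and $\epsilon_j=-1$ otherwise. The triangle $p_jp_{j+1}p_{j+2}$ is a directed cycle exactly when $\epsilon_j=\epsilon_{j+1}=-\epsilon_{j+2}$. If this never happens, then $\epsilon_j=\epsilon_{j+1}$ implies $\epsilon_{j+1}=\epsilon_{j+2}$, so the cyclic sequence $(\epsilon_j)$ is constant or alternating. In either case $p_1p_3\cdots p_{2l-1}$ is a directed cycle. For $l=3$, all of these polygons are triangles of the tiling, and hence correspond to Delaunay faces. This proves the first statement.

Let $l=5$. For each vertex $p$ of $D$, let $\gamma_p\in\Phi_5$ take $a_0$ to $p$. For $x$ near $a_0$, the point $\gamma_px$ takes the place of $p$, and the edge classes are unchanged. The Delaunay complex of $a_0$ is the icosahedral tiling. Its triangles remain Delaunay faces for all $x$ near $a_0$, since a point equidistant from the three moved vertices can be found near the old centre. It remains to make the odd pentagon bound.

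Let $c$ be the centre of $D$, and $u$ the unit tangent vector at $a_0$ pointing to $c$. The rotation $\rho\colon p_j\mapsto p_{j+2}$ fixes $a_0$, $u$ and $c$, and normalises $\Phi_5$. Let $\kappa_p$ be the cosine of the angle at $p$ between $\gamma_pu$ and the direction to $c$. Equivalently, this is the angle at $a_0$ between the directions to the centres of $D$ and $\gamma_p^{-1}D$. These twelve directions are the vertices of a regular icosahedron. The five cells at $a_0$ sharing a face with $D$ are $s_j^{-1}D$ for even $j$, and they correspond to $p=s_j(a_0)=p_{j+1}$. The cell opposite to $D$ is $\rho$--invariant, so it corresponds to $a_1$.

Write $p=(\cosh b)\,c+(\sinh b)\,n_p$, where $b$ is the circumradius and $n_p$ is a unit vector orthogonal to $c$. Put $z_p=\langle n_p,n_{a_0}\rangle$. The values are
\[
\begin{array}{c|cccc}
p&a_0&p_j,\ j\text{ even}&p_j,\ j\text{ odd}&a_1\\ \hline
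\kappa_p&1&-1/\sqrt5&1/\sqrt5&-1\\
z_p&1&1/\sqrt5&-1/\sqrt5&-1
\end{array}
\]
Let $x_t=(\cosh t)\,a_0+(\sinh t)\,u$ and $c_t=(\cosh t)\,c-(\sinh t)\,n_{a_0}$. Then
\[
[c_t,\gamma_px_t]=\cosh b+t\,(z_p-\kappa_p)\sinh b+O(t^2).
\]
The five odd vertices give equal values by symmetry, and they are the only vertices with $z_p-\kappa_p<0$. Fix a small $t>0$. The points of $\Phi_5x_t$ nearest to $c_t$ are then exactly these five. They form an orbit of $\rho$, and so span a planar pentagon.

Now let $x$ be close to $x_t$, and let $Q$ be the convex hull of the five points $\gamma_px$ with $p$ odd. Let $L\subset\R^{3,1}$ be the plane rotated by $\rho$. The orthogonal projection of $Q$ to $L$ is a convex pentagon. Choose $c'\in L^\perp$ close to $c_t$ and generic. Then, for every $\lambda\in L$, the face of $Q$ minimising $[c'+\lambda,\cdot\,]$ projects injectively to $L$. Indeed, each of the finitely many faces which do not project injectively has a non-zero direction in $L^\perp$, and $c'$ can be taken not orthogonal to it.

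The lower convex hull of the heights $[c',\gamma_px]$ dissects the pentagon along diagonals. Each cell is the projection of a two-dimensional face of $Q$ minimising some $[c'+\lambda,\cdot\,]$. Here $\lambda$ is small, because the five heights are nearly equal. All other orbit points therefore have larger values, and these faces of $Q$ are Delaunay faces.

A directed diagonal cuts a directed cycle into two cycles, one of which is directed. So if the pentagon is a directed cycle, then so is one of these faces. Together with the ten triangles, they show that $x$ is obstructing.
\end{proof}

\section{Proof of the main results}

The strategy is to build $M$ around an obstructing point, keeping all competing vertices so far away that Lemma~\ref{lem:obstruction} applies. Let $\varphi=(1+\sqrt5)/2$, and let $b_1,\dots,b_5$ be a basis with Gram matrix
\begin{equation}\label{eq:gram}
\begin{pmatrix}
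2&-1&0&0&0\\
-1&2&-\varphi&0&0\\
0&-\varphi&2&-1&0\\
0&0&-1&2&-1\\
0&0&0&-1&1
\end{pmatrix}.
\end{equation}
The leading minors are $2$, $3$, $6-2\varphi^2$, $9-4\varphi^2$ and $3-2\varphi^2$. Their signs are $+,+,+,-,-$, and their conjugates are all positive. So this form has signature $(4,1)$, its restriction $q_0$ to $b_1,\dots,b_4$ has signature $(3,1)$, and both have positive definite conjugates. The reflections in the $b_i$ are integral. The first four generate $[3,5,3]\supset\Phi_5$, and the last four generate the cocompact tetrahedral group $[5,3,4]$.

\begin{proof}[Proof of Theorems \ref{thm:canonical} and \ref{thm:boundary}]
For Theorem~\ref{thm:canonical}, use the form $|z|^2-tu$ on $(t,z,u)\in\Q\times\Q^{n-1}\times\Q$. The vector $(1,z,|z|^2)$ represents the boundary point $z$ of upper half-space, and integral Euclidean isometries belong to $\Lambda$. Let $\Phi=\Phi_3$ act on the first three coordinates of $z$, and let $e$ be the fourth coordinate vector. Put $x=(1,0,1)$ and $\eta=x+e$.

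For Theorem~\ref{thm:boundary}, use the sum of $q_0$ and $n-3$ squares. Let $\Phi=\Phi_5$, let $e$ be one of the new basis vectors, and put $\eta=x_*+e$ for some $x_*\in O$.

In both cases the reflection $r$ in $e^\perp$ lies in $\Lambda$. The group $G=\Phi\times\langle r\rangle$ acts freely and discontinuously near the ideal point $\eta$. Choose a half-space neighbourhood $U$ of $\eta$ which misses $e^\perp$ and its own non-trivial $G$--translates.

In the first case, let $v=\eta$, and let $Z$ be a horoball centred at $v$ which misses $U'$. In the second case, choose a spacelike vector in $\R^{3,1}\oplus\R e$ which is defined over $\Q(\sqrt5)$ and close to $\eta$. A positive multiple of it has the form $v=x+se$ with $x\in O$, and the closure of the hyperplane $Z=v^\perp$ misses $U'$. In both cases $x$ is obstructing. Put
\[
\mu=\max_i\min_{\gamma\in\Phi}[y_i,\gamma x].
\]

Let $R$ be large. The translates of $U'$ under $\Stab_\Lambda(v)$ shrink towards the points at infinity of $Z$, so all but finitely many are at distance greater than $R$ from $U'$. By residual finiteness, there is a torsion-free subgroup $B\le\Stab_\Lambda(v)$ of finite index with $d(U',hU')>R$ for all $1\ne h\in B$. In the first case, take $B$ to be a lattice of translations. In the second, $B$ is a cocompact arithmetic group of simplest type acting on $Z$; take it inside the congruence subgroup of level two, which is residually a finite $2$--group. Either way, $B$ has a subgroup $B_0$ of index two.

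Lemma~\ref{lem:klein} applies to $G$ and $B$. Let $\Delta$ be the kernel of the homomorphism $G*B\to\Z/2$ whose restrictions to $G$ and $B$ have kernels $\Phi$ and $B_0$. Then $\Delta\cong\Phi*B_0*\Z$ satisfies the hypotheses of Proposition~\ref{pro:sep}. Since $B$ fixes $v$ and surjects onto $\Z/2$,
\[
\Delta v=(G*B)v\ \supset\ Gv=\Phi\{v^+,v^-\}.
\]
Moreover, $e^\perp$ lies in every $gU'$, so
\begin{equation}\label{eq:far}
d(\delta Z,e^\perp)>R\quad\text{for every }\delta\in\Delta\text{ with }\delta v\notin Gv.
\end{equation}

\emph{The cusped case.} By \eqref{eq:far}, $R$ can be chosen so that $[y_i,w]>\mu$ for all $i$ and all $w\in\Delta v\setminus Gv$. Take $\Gamma\supset\Delta$ as in Proposition~\ref{pro:sep}. Its orientation-preserving subgroup $\Gamma^+$ contains $\Phi$ and $B_0$ and is normalised by $\Delta$. Let $M=\HH^n/\Gamma^+$.

For a primitive integral future lightlike vector $w$, let $\alpha(w)$ be the volume of its horosphere modulo $\Stab_{\Gamma^+}(w)$. The canonical decomposition of $M$ is defined by the vectors
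\[
w^*=\bigl(\alpha(w)/\alpha(v)\bigr)^{1/(n-1)}\,w.
\]
Note that $w^*=w$ for $w\in\Delta v$. Independently of $\Gamma$, the numbers $\alpha(w)$ are bounded below, since $\Lambda$ has finitely many cusps. Also $\alpha(v)$ is bounded above, since $B_0\le\Gamma^+$. Hence there is a finite set of vectors $w$, independent of $\Gamma$, outside which $[y_i,w^*]>\mu$ for all $i$.

Let $w$ be a member of this set which is not in $\Delta v$. A free abelian subgroup of $G*B$ of rank $n-1\ge4$ is conjugate into $B$, because $G$ is virtually $\Z^3$. So $\Stab_\Delta(w)$ has infinite index in $\Stab_\Lambda(w)$. By the choice of $E$ in Proposition~\ref{pro:sep}, the index of $\Stab_\Gamma(w)$, and hence $\alpha(w)$, can be made arbitrarily large for all these $w$ at once. Then $[y_i,w^*]>\mu$ for every $w\notin Gv$. Lemma~\ref{lem:obstruction} proves Theorem~\ref{thm:canonical}.

\emph{The compact case.} Choose $R>d(x,Z)$ with $\langle v,v\rangle^{1/2}\sinh R>\mu$. Apply Proposition~\ref{pro:sep}(2) to the $\Delta$--orbit of the union of $Z$ and the closed $R$--neighbourhood of $\HH^3$. Then $S=Z/B_0$ is an embedded two-sided hypersurface in the closed manifold $\HH^n/\Gamma$. By \eqref{eq:far}, its only lifts within distance $R$ of $\HH^3$ are the hyperplanes $gZ$, $g\in G$.

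Cut along $S$, and keep the component containing the image of $\HH^3$. The hyperplanes $gZ$ bound its universal cover. They all cover the same boundary component, since their normals $gv$ lie in $\Delta v$ and satisfy $[x,gv]>0$. If there is a second boundary component, it is the other side of $S$. Close it up with the free involution $B/B_0$, following Long and Reid~\cite{LR}. The result $M$ is compact with connected boundary. Every boundary hyperplane of $\widetilde M$ other than the $gZ$ has distance at least $R$ from $\HH^3$. With all normals scaled to the length of $v$, Lemma~\ref{lem:obstruction} proves Theorem~\ref{thm:boundary}.
\end{proof}

For Theorem~\ref{thm:four}, one obstruction is not enough, since enlarging a distant horoball may destroy it. Each cusp will therefore be given its own obstruction, inside a compact piece which contributes no new cusps. The pieces are glued along totally geodesic boundaries, as in the work of Gromov and Piatetski-Shapiro~\cite{GPS}.

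\begin{proof}[Proof of Theorem \ref{thm:four}]
Let $\Lambda$ be the cocompact lattice defined by \eqref{eq:gram}, and let $\Phi=\Phi_5$. Let $\Pi=e^\perp$ be the hyperplane preserved by $[3,5,3]$, and $H$ the one preserved by $T=[5,3,4]$.

\emph{The cusped piece.} Take the linear Coxeter diagram $[5,3,4]$, and join a fifth node to its third node by an edge labelled $3$. Deleting the nodes in turn leaves
\[
\widetilde B_3,\qquad A_1\times B_3,\qquad H_2\times A_1\times A_1,\qquad H_4,\qquad [5,3,4].
\]
The Gram determinant is $-\frac14\cos^2(\pi/5)$. The diagram therefore defines a simplex in $\HH^4$ with one ideal, three finite and one hyperideal vertex. Truncating the last gives a prism of finite volume with one cusp and a compact base; it occurs in Kaplinskaja's classification~\cite{Ka}.

Place the prism so that its base is the fundamental tetrahedron of $T$ in $H$. The reflections in its other five facets generate a group $W\supset T$. The $W$--translates of the prism fill a convex region $\widetilde X$ bounded by the translates of $H$. Choose a torsion-free, orientation-preserving, normal subgroup $W_0\le W$ of finite index. Put $X=\widetilde X/W_0$ and $B=T\cap W_0$. Every boundary component of $X$ is a copy of $S=H/B$, and $W/W_0$ acts transitively on the cusps of $X$. Let $\V_0$ be a $W$--orbit of cusp vectors whose horoballs are disjoint and lie in $\widetilde X$.

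\emph{Positioning the obstruction.} Choose an ideal point $\xi$ on the side of $H$ away from $\widetilde X$, projecting into the interior of the fundamental tetrahedron. Choose a half-space neighbourhood $Y$ of $\xi$ which misses the closure of $H$ and its own non-trivial $T$--translates. Fix $o\in H$, and represent $\xi$ by the vector with $[o,\xi]=1$. There is $c>0$ such that
\begin{equation}\label{eq:proper}
[\xi,w]\ge c\,[o,w]
\end{equation}
for all future lightlike $w$ centred outside $Y$. In particular, $[\xi,\cdot\,]$ is proper on $\V_0$. Taking $\xi$ generic, it has a unique minimum there, at a vector $v$. For some $\delta>0$, all its other values on $\V_0$ are at least $(1+\delta)[\xi,v]$.

Let $\eta=x_*+e$ with $x_*\in O$. Let $U$ be a half-space neighbourhood of $\eta$ which misses $\Pi$ and its own non-trivial $\Phi$--translates. The pairs of fixed points of loxodromic elements of $\Lambda$ are dense in the space of pairs of ideal points. So there are $g_m\in\Lambda$ with $g_mo\to\eta$ and $g_m^{-1}o\to\xi$. Put
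\[
Y_m=g_m^{-1}U',\qquad \Pi_m=g_m^{-1}\Pi\subset Y_m,\qquad G=g_m^{-1}\Phi g_m,\qquad d_m=d(Y_m,H).
\]
The half-spaces $Y_m$ shrink to $\xi$, so $d_m\to\infty$. The centre of $g_mv$ tends to $\eta$. Fix $m$ so large that $Y_m\subset Y$, that $g_mv$ is a positive multiple of $x+e$ with $x\in O$, and that the following holds.

\begin{itemize}
\item[$(*)$] Let $w$ be a future lightlike vector centred outside $Y$. If $w\in\V_0\setminus\{v\}$, or if the horoball of $w$ has distance at least $d_m$ from $H$, then $[y,w]>[y,v]$ for every $y\in\Pi_m$.
\end{itemize}

To see that this is possible, rescale $y$ so that $[o,y]=1$. Then $y\to\xi$ uniformly as $m\to\infty$. By \eqref{eq:proper}, $[y,w]/[\xi,w]\to1$ uniformly over all $w$ centred outside $Y$. Finally, $[\xi,w]$ is at least $(1+\delta)[\xi,v]$ in the first case of $(*)$, and at least $c\exp(d_m)$ in the second.

\emph{The compact piece.} Lemma~\ref{lem:klein} applies to $G$ and $T$, with the half-space $g_m^{-1}U$ and with $Z=H$, $Z'=\Pi_m$. Let $\mathcal H$ be the family of $(G*T)$--translates of $H$ and $\Pi_m$. Each of its members is $\Pi_m$, or a $G$--translate of $H$, or lies in some $\gamma tY_m$ with $\gamma\in G$ and $1\ne t\in T$. In particular, every member other than $H$ lies in $TY_m$, and so has distance at least $d_m$ from $H$.

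Let $\Delta$ be the preimage of $B$ under the retraction $G*T\to T$. It is the free product of $B$ and $[T:B]$ conjugates of $G$. Since $G$ acts cocompactly on $\Pi_m$, one can choose $R$ with
\begin{equation}\label{eq:R}
R>d(H,\Pi_m)\ge d_m,\qquad \exp(R)>\max_{y\in\Pi_m}\min_{\gamma\in G}[y,\gamma v].
\end{equation}
Apply Proposition~\ref{pro:sep}(2) to the closed $R$--neighbourhood of $\bigcup\mathcal H$. As $\Delta$ preserves orientation, $\Gamma$ may be taken to do so. The image of $\mathcal H$ in the closed manifold $\HH^4/\Gamma$ is a disjoint union of embedded two-sided hypersurfaces. One is $S$. The others are copies of $\Sigma=\Pi_m/G$, namely the images of $t\Pi_m$, one for each coset $Bt$ in $T$.

Cut along all of them, and let $C$ be the component adjacent to $S$ on the side of $\xi$. Let $\widetilde C$ be its lift adjacent to $H$. Every boundary hyperplane of $\widetilde C$ outside $\mathcal H$ has distance greater than $R$ from all members of $\mathcal H$. By Lemma~\ref{lem:klein} and \eqref{eq:R}, no lift of a cutting hypersurface separates $H$ from any $t\Pi_m$. So $\partial C$ contains, for each coset $Bt$, the side of the corresponding copy of $\Sigma$ which faces $H$. Call these boundary components \emph{marked}.

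\emph{Assembling the manifold.} For each boundary component of $X$, choose a lift $\omega H$ with $\omega\in W$, and attach a copy of $C$ along $S$ by means of $\omega$. The marked components of this copy are the images of the hyperplanes $\omega t\Pi_m$. Altogether there is one marked component $\Sigma_\omega$ for each element $W_0\omega$ of $W/W_0$, and $\omega$ identifies it with $\Sigma$. Associate to it the cusp of $X$ determined by $\omega v$.

Let $\sigma\in W$ be a reflection fixing $v$. Using the identifications with $\Sigma$, glue $\Sigma_\omega$ to $\Sigma_{\omega\sigma}$ for every $\omega$. These two components are distinct and have the same associated cusp. The gluing is compatible with the orientation, because $\sigma$ reverses orientation. Finally, double along the remaining boundary, if there is any. The result $M$ is a connected, orientable hyperbolic 4--manifold of finite volume. Its cusps are those of the copies of $X$, and each is associated to both sides of some copy of $\Sigma$.

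\emph{No choice of horoballs subdivides.} The vectors $\V_0$ determine a \emph{standard} horoball at each cusp of $M$. Any other choice multiplies the standard vectors by one positive factor for each cusp. Normalise the least factor to be $1$, and choose a copy of $\Sigma$ associated to a cusp with this factor. Develop $\widetilde M$ so that this copy lifts to $\Pi_m$, with $\widetilde C$ on one side and $\widetilde X$ beyond $H$. Then $G\le\pi_1(M)$ and $Gv\subset\V$. It will be shown that
\begin{equation}\label{eq:dom}
[y,w]>\min_{\gamma\in G}[y,\gamma v]\qquad\text{for all }y\in\Pi_m
\end{equation}
whenever $w\notin Gv$ is a standard vector centred on this side of $\Pi_m$. Factors of at least $1$ preserve this inequality.

The horoball of $w$ lies beyond some boundary hyperplane $H'\ne\Pi_m$ of $\widetilde C$. If $H'\notin\mathcal H$, then \eqref{eq:dom} follows from \eqref{eq:R}. Otherwise, after translating by an element of $G$, either $H'\subset tY_m$ with $t\ne1$, or $H'=H$.

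If $H'\subset tY_m$, then the horoball also lies in $tY_m$. This half-space misses $Y$ and has distance $d_m$ from $H$, so $(*)$ applies.

If $H'=H$, then $w$ is centred outside $Y$. Either $w\in\V_0\setminus\{v\}$, or its horoball lies in another lift of a copy of $X$. In the latter case, any path from $H$ to the horoball crosses a lift of a copy of $C$, from a lift of $S$ to a different boundary hyperplane. It therefore has length at least $d_m$. In both cases $(*)$ applies, and \eqref{eq:dom} is proved.

On the other side of $\Pi_m$ lie the mirror images of $\widetilde C$ and $\widetilde X$, and the same argument holds there. The mirror image of $v$ belongs to the same cusp as $v$, so it also lies in $\V$. After applying $g_m$ and rescaling, the two vectors become $x\pm e$. Lemma~\ref{lem:obstruction} shows that the decomposition does not subdivide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
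Let $x\in O$ and $K=\operatorname{conv}(\Phi_5x)\subset\R^{3,1}$, so that $\partial K$ is the Delaunay complex. Let $J$ be a regular simplex inscribed in the unit sphere of $\R^{n-3}$. The vertices of $K\times J\subset\R^{n,1}$ are lightlike. Since $0$ is interior to $J$, every ray from the origin which meets $K\times J$ meets $\partial K\times J$ exactly once. The radial projection $P\subset\HH^n$ of $K\times J$ is therefore convex and tiled by ideal polyhedra, one for each Delaunay 3--cell. Let $M=P/\Phi_5$.

As $n\ge5$, an edge $\tau$ of $J$ is a proper face. Choose a linear functional $\ell$ on $\R^{n-3}$ which equals $1$ on $\tau$ and is smaller on the rest of $J$. Scale $y_i$ so that $[y_i,\cdot\,]=1$ on $\pi_i$. The linear functional $[y_i,\cdot\,]-\ell$ is non-negative on $K\times J$ and vanishes there exactly on $\pi_i\times\tau$. So this prism projects to a face of the convex set $P$ itself, and the only ideal points of that face are its vertices.

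Any geodesic ideal triangulation of $M$ would thus induce a $\Phi_5$--invariant triangulation of the prisms $\gamma\pi_i\times\tau$ without new vertices. This is impossible, because $x$ is obstructing.
\end{proof}

\end{document}
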